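# Non-Convergent Rays in Invariant Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Lyons, and Schramm proved that all rays of an invariant random forest in the hyperbolic plane converge to ideal boundary points. They asked whether this persists in higher dimensions and in word-hyperbolic groups. We show that it fails in $\mathbb H^d$ for every $d\ge4$, and in a Cayley graph of a cocompact lattice of $\mathbb H^4$. We also construct a word-hyperbolic group with a finitely generated free subgroup one of whose rays does not converge. This gives a deterministic counterexample and answers a question of Halder, Mj, and Sardar. On the positive side, rays converge in all trees with finitely many ends of an invariant forest in a word-hyperbolic group.

## 1. Introduction

A simple path in a hyperbolic space can escape to infinity while swinging back and forth across the sky forever. Can such a path occur in a random forest whose law looks the same from every point? In the plane it cannot. Building on Benjamini and Schramm (2001), Benjamini, Lyons, and Schramm (2015) showed that the convergent rays of an invariant forest have a dense set of limits, and that planarity then forces every other ray to converge. They raised the problem of higher dimensions, and their Question 6.1 asks whether all rays of an invariant forest converge in every word-hyperbolic group. For Bernoulli percolation in $\mathbb H^d$, a sufficient condition for convergence was given by Czajkowski (2018).

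The question includes a problem of geometric group theory. The cosets of a finitely generated free subgroup form an invariant forest in a suitable Cayley graph. Its rays converge if the inclusion of the subgroup extends continuously to the boundary. Such an extension is called a Cannon–Thurston map, and Mj (2017) proved that it exists for all finitely generated Kleinian groups. Baker and Riley (2013) found a free subgroup of a word-hyperbolic group for which it does not exist. However, Halder, Mj, and Sardar (2025) showed that in several families of examples of that kind, every ray still converges. The same is true of the recent example of Dular (2026) in real hyperbolic space. Halder, Mj, and Sardar asked whether a geodesic ray of a hyperbolic subgroup can ever fail to converge.

Our main result is that for every $d\ge4$, there is an isometry-invariant forest in $\mathbb H^d$ that a.s. contains a non-convergent ray (Theorem 6.2). As in the planar theorem, its edges have bounded length and its vertices are uniformly separated. It comes from an invariant forest in a Cayley graph of the reflection group of the right-angled 120-cell (Theorem 6.1). We do not settle the case $d=3$.

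Our second result is a word-hyperbolic group with a free subgroup of rank 15 that has a non-convergent ray (Theorem 7.1). Thus, for general word-hyperbolic groups, no randomness is needed. The two constructions are independent of each other.

One might hope for an easier example, made by repeatedly joining finite paths into longer ones. This cannot work: we show that rays converge in every cluster that has $p_c=1$, and in particular in every tree with finitely many ends (Theorem 3.1).

The idea behind the main result is as follows. Inside a lattice of $\mathbb H^4$, we find an infinite chain of closed hyperbolic 3-manifold groups, consecutive ones sharing a virtually cyclic subgroup. The shared subgroups have limit points alternately near two different ideal points, so a path that follows the chain does not converge. There is no room in one Cayley graph for all cosets of infinitely many subgroups. But each 3-manifold virtually fibers over the circle, and we keep only a very sparse set of its fibers. A fiber lifts to a plane, which has an invariant spanning tree. We choose the fibrations so that every lifted fiber crosses the next shared subgroup, but does so extremely slowly. This lets us join the spanning trees by rare links without creating cycles.

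## 2. Definitions

In a Cayley graph of a group $\Gamma$, the edges join $x$ to $xs$, where $s$ ranges over a finite generating set. An *invariant percolation* is a random subgraph whose law is invariant under left multiplication. Its components are *clusters*. It is an *invariant forest* if it has no cycles. A *ray* is a simple infinite path. The *Mass-Transport Principle* says that for an invariant random non-negative function on $\Gamma\times\Gamma$, the expected mass sent from the identity equals the expected mass it receives; see Benjamini, Lyons, Peres, and Schramm (1999).

Suppose that $\Gamma$ is word-hyperbolic. Write $o$ for its identity, $|x|$ for word length, and $\overline\Gamma=\Gamma\cup\partial\Gamma$ for its compactification. A ray *converges* if it has a limit in $\partial\Gamma$. There are $\epsilon>0$ and a compatible metric $\varrho$ on $\overline\Gamma$ such that

$$\varrho(x,y)\le e^{-\epsilon(|x|-1)}\qquad\text{for all neighbors }x,y;\tag{2.1}$$

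see Section 22 of Woess (2000).

Call an object on which a group $W$ acts *periodic* if its stabilizer has finite index. The profinite completion $\widehat W$ acts on periodic objects. On any finite family of them, an element of $\widehat W$ acts as some element of $W$ does. Translating a countable family of periodic objects by a Haar-random element of $\widehat W$ gives a random family with $W$-invariant law.

A *proper plane graph* is a connected graph embedded in the plane so that each compact set meets only finitely many edges. Hutchcroft and Nachmias (2019) proved that the free uniform spanning forest of a proper plane graph of bounded degree is a.s. a single spanning tree. Its law is invariant under all automorphisms of the graph.

For normal forms in amalgamated products and for small cancellation theory, see Lyndon and Schupp (1977).

## 3. Finitely Many Ends

We begin with the positive result. Recall that $p_c$ denotes the critical probability for Bernoulli bond percolation. A locally finite tree with finitely many ends has $p_c=1$.

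**Theorem 3.1.** *Let $\omega$ be an invariant percolation on a Cayley graph of a word-hyperbolic group. A.s., every ray in every cluster with $p_c=1$ converges.*

*Proof.* Delete the clusters that are finite or have $p_c<1$. We first assign a boundary point to each remaining cluster. This step is a form of a standard argument for amenable equivalence relations; compare Adams (1994).

Retain each edge of $\omega$ independently with probability $1-1/n$. The resulting components are finite. Choose a uniform vertex in each, and let $\xi_n(x)$ be the vertex chosen in the component of $x$. The pair $(\omega,\xi_n)$ has an invariant law on the compact space $\{0,1\}^{\mathsf E}\times\overline\Gamma^{\,\Gamma}$, where $\mathsf E$ is the edge set. Let $(\omega,\xi)$ be a subsequential weak limit. For an edge $e=xy$ and a vertex $z$, the events

$$\{e\in\omega,\ \xi(x)\ne\xi(y)\}\qquad\text{and}\qquad\{e\in\omega,\ \xi(x)=z\}$$

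are open. Their probabilities for $\xi_n$ tend to 0: the first is at most $1/n$, and for the second, the size of the component of $x$ tends to infinity in probability on $\{e\in\omega\}$. Hence a.s. $\xi$ is constant on each infinite cluster, with value in $\partial\Gamma$.

Fix $R$ and $n$. Let $x$ send mass 1 to each vertex of its cluster that is at distance $n$ from $x$ and within $R$ of a geodesic ray from $x$ to $\xi(x)$. By hyperbolicity, the total mass sent is at most a constant $C_R$ that does not depend on $n$. Let $V_R$ be the set of $x$ in the cluster of $o$ such that some geodesic ray from $x$ to $\xi(o)$ passes within $R$ of $o$. The Mass-Transport Principle gives $\mathbf E\,\#\{x\in V_R:|x|=n\}\le C_R$. Therefore, a.s.,

$$\sum_{x\in V_R}e^{-\epsilon|x|}<\infty\qquad\text{for all }R.\tag{3.1}$$

Suppose that a ray $\langle x_i\rangle$ in the cluster of $o$ has distinct limit points $\eta,\eta'$, where $\eta\ne\xi(o)$. Choose $r>0$ so that the closed $\varrho$-ball $U$ of radius $2r$ about $\eta$ contains neither $\xi(o)$ nor $\eta'$. Then all vertices of the cluster in $U$ lie in a single $V_R$. The ray passes infinitely often from within $r$ of $\eta$ to the complement of $U$, whence $\sum_{x_i\in U}\varrho(x_i,x_{i+1})=\infty$. This contradicts (2.1) and (3.1). ∎

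Non-convergent rays are exceptional in every tree. By (2.1), such a ray has $|x_n|\le(2/\epsilon)\log n$ infinitely often. Only polynomially many vertices satisfy this bound, so the non-convergent ends form a set of Hausdorff dimension 0 in the usual metric on the ends of the tree.

## 4. Reflection Groups

Let $W$ be the group generated by reflections in the facets of the regular right-angled 120-cell in $\mathbb H^4$. We use the ball model, centered at the center $o$ of the 120-cell. We identify $x\in W$ with the point $xo$ and write $d$ for hyperbolic distance.

A *wall* is the mirror of a reflection in $W$. Distinct walls either are orthogonal or have disjoint closures. The side of a wall that does not contain $o$ determines an open round ball in the ideal boundary $S^3$, which we call a *cap*. Two caps are nested, or meet orthogonally, or have disjoint closures. Call a family of caps *admissible* if no two are nested.

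We use two standard facts; see Vinberg (1985). First, the reflections of an admissible family generate the right-angled Coxeter group in which two generators commute iff their caps meet. Second, a finite admissible family that covers $S^3$ corresponds to the facets of a compact right-angled polytope. Some of these facets have a common face iff their caps meet pairwise, and the reflection group of the polytope has finite index in $W$.

The following lemma is a version of the convex-hull argument of Scott (1978).

**Lemma 4.1.** *Every finite admissible family extends to a finite admissible cover of $S^3$ whose new caps are as small as we like.*

*Proof.* A geodesic ray from $o$ crosses infinitely many walls, so every point of $S^3$ lies in arbitrarily small caps. Add to the family a finite cover by small caps, smaller than all the given ones. Then discard each cap that is contained in another. ∎

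**Proposition 4.2.** *There are subgroups $W_k<W$ $(k\ge1)$ and infinite dihedral subgroups $D_k<W$ $(k\ge0)$, with $D_{k-1},D_k<W_k$, such that:*

*(i) the $W_k$ generate the amalgamated product $W_1*_{D_1}W_2*_{D_2}\cdots$;*

*(ii) $W_k$ is a retract of a finite-index subgroup of $W$;*

*(iii) $W_k$ has a retraction onto $D_{k-1}$ that kills $D_k$, and one onto $D_k$;*

*(iv) the limit set of $D_k$ tends to one point of $S^3$ along even $k$ and to a different point along odd $k$;*

*(v) $W_k$ is isomorphic to the reflection group of a compact right-angled polyhedron in $\mathbb H^3$.*

*Proof.* In $\mathbb R^3\subset S^3$, put

$$b_k:=\big((-1)^k,0,2^{-k}\big),\qquad b'_k:=\big((-1)^k,2^{-k},2^{-k}\big),\qquad c_k:=\big(0,0,3\cdot2^{-k-1}\big).$$

Join $c_k$ by line segments to $b_{k-1},b'_{k-1},b_k,b'_k$. These segments meet only at their endpoints. Choose caps $A_k\ni b_k$, $A'_k\ni b'_k$, and $C_k\ni c_k$, with diameters at most $2^{-k-4}$ and disjoint closures, so that each closure meets only the segments ending at its own point. The parts of the segments outside these caps are disjoint compact segments.

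For each segment, apply Lemma 4.1 to the two caps at its ends. Those two caps, together with the new caps that meet the part of the segment outside them, cover the segment. Among these caps, choose a shortest sequence from one end cap to the other in which consecutive caps meet. By making the new caps small, we arrange that the interior caps of this sequence are disjoint from those of all other sequences and from all other $A_j,A'_j,C_j$.

Let $\mathcal C_k$ consist of $C_k$ and the interior caps of its four sequences. Adding $A_{k-1},A'_{k-1},A_k,A'_k$ gives an admissible family $\mathcal T_k$. Its intersection graph is a tree with these four caps as its leaves. Extend $\mathcal T_k$ to a finite admissible cover, with polytope $P_k$. Let $\mathcal S_k$ be the set of caps of this cover that are not in $\mathcal C_k$ but meet a cap of $\mathcal C_k$. It includes the four leaves. We take the new caps so small that

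- twice their diameter is less than the distance between any two disjoint caps of $\mathcal T_k$, and
- the new caps in $\mathcal S_k$ meet no cap of any other $\mathcal S_j$, apart from the four leaves of $\mathcal T_k$.

Let $W_k$ be generated by the reflections of $\mathcal S_k$, and $D_k$ by those of $A_k,A'_k$. The family $\bigcup_k\mathcal S_k$ is admissible, and its Coxeter presentation gives (i). Killing generators gives the retractions in (ii) and (iii). The limit set of $D_k$ lies in $A_k\cup A'_k$, which gives (iv).

It remains to prove (v). Each cap of $\mathcal C_k$ corresponds to a facet of $P_k$, which is a compact right-angled 3-dimensional polyhedron. Neighbors in the tree share a 2-face, and the 2-faces that a facet shares with its neighbors are disjoint. Gluing two right-angled polyhedra along a face yields another, so these facets unfold to one compact right-angled polyhedron $Q\subset\mathbb H^3$.

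A cap $E\in\mathcal S_k$ meets either one cap of $\mathcal C_k$ or two neighboring ones. In the first case it gives a face of $Q$. In the second it gives two 2-faces with a common edge, which merge into a face of $Q$. This is a bijection from $\mathcal S_k$ to the faces of $Q$. Two faces are adjacent iff their caps $E,E'$ meet each other and also meet a common cap of $\mathcal C_k$. We must show that the second condition follows from the first.

Suppose that $E$ meets $E'$. If $E$ is a leaf, then $E'$ is new, so every cap of $\mathcal C_k$ that meets $E'$ also meets $E$. If both are new, then the caps of $\mathcal C_k$ that meet $E\cup E'$ meet pairwise. Were none of them common to $E$ and $E'$, the intersection graph would contain an induced 4-cycle. Then $W$ would contain $\mathbb Z^2$, which is impossible. ∎

By (ii), $W_k$ is undistorted in $W$, hence convex cocompact in $\mathbb H^4$. By (v), its limit set is a topological 2-sphere, whose complement in $S^3$ has two components. We write $a_k$ for the product of the two reflections that generate $D_k$.

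## 5. Sheets

We now place a sparse family of planar graphs along the cosets of each $W_k$, in such a way that all of them together overlap only boundedly.

We use two results about a closed orientable hyperbolic 3-manifold $M$. The first is due to Thurston (1986). There is a norm on $H^1(M;\mathbb R)$ such that each non-zero integral class $\phi$ is dual to an incompressible surface $S$, without sphere components, that has $-\chi(S)=\|\phi\|$. There are open convex cones, called *fibered cones*, such that the norm is linear on the closure of each. Every primitive integral class in a fibered cone comes from a fibration over the circle, and its norm is $-\chi$ of the fiber.

The second is due to Agol (2008), Theorems 2.2 and 5.1. If $\pi_1(M)$ is a subgroup of a finitely generated right-angled Coxeter group, then each non-zero class pulls back, in some finite cover, to the closure of a fibered cone.

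Fix $k$ for the next three lemmas.

**Lemma 5.1.** *There is a finite-index subgroup $\Lambda<W_k$ that preserves a component $\Omega$ of the complement of its limit set and is the fundamental group of a closed orientable hyperbolic 3-manifold $M$. Moreover, there are $\ell\ge1$ and homomorphisms $\phi,\psi:\Lambda\to\mathbb Z$ such that $\psi$ is primitive and lies in a fibered cone, $\phi$ lies in the closure of that cone, and for all $u\in W_k$, the elements $ua_{k-1}^\ell u^{-1}$ and $ua_k^\ell u^{-1}$ lie in $\Lambda$ and satisfy*

$$\phi(ua_{k-1}^\ell u^{-1})\ne0,\qquad\phi(ua_k^\ell u^{-1})=0,\qquad\psi(ua_k^\ell u^{-1})\ne0.\tag{5.1}$$

*Proof.* Start with a torsion-free finite-index subgroup that preserves $\Omega$ and the orientation of $\mathbb H^3$, and that the retractions of Proposition 4.2(iii) map into $\langle a_{k-1}\rangle$ and $\langle a_k\rangle$. The first retraction defines $\phi$. Pass to a finite-index subgroup $\Lambda$ given by Agol's theorem, and choose $\ell$ so that $a_{k-1}^\ell$ and $a_k^\ell$ lie in its normal core. The first two conditions of (5.1) then hold.

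The elements $ua_k^\ell u^{-1}$ form finitely many conjugacy classes in $\Lambda$. The second retraction shows that each is non-zero in $H_1(M;\mathbb R)$. Thus the third condition excludes only finitely many hyperplanes, and we can choose $\psi$ in the open cone. ∎

Put $\phi_N:=N\phi+\psi$, where $N$ is a large positive multiple of $\psi(a_k^\ell)$. This class lies in the fibered cone. It is primitive: an integer that divides $\phi_N$ divides $\phi_N(a_k^\ell)=\psi(a_k^\ell)$, hence $N$, hence $\psi$. Let $H:=\ker\phi_N$.

We need the fibers to have bounded geometry uniformly in $N$. **In this section, no constant depends on $N$.**

**Lemma 5.2.** *There are a locally finite graph $\mathcal G$ with a free cocompact action of $\Lambda$, an equivariant map $v\mapsto[v]$ from its vertices to $\Lambda$, and a constant $C$ with the following property. For all large $N$ as above, $\mathcal G$ has an $H$-invariant subgraph $\Sigma$, isomorphic to a proper plane graph, such that*

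*(i) $|\phi_N([v])|\le CN$ for all vertices $v$ of $\Sigma$;*

*(ii) for each $\lambda\in\Lambda$, some vertex $v$ of $\Sigma$ has $d(\lambda,[v])\le C\big(1+|\phi_N(\lambda)|/N\big)$.*

*Proof.* Let $S_0,S_1$ be incompressible surfaces that realize the norms of $\phi,\psi$. Since $M$ is irreducible, we may isotope them to meet transversally in curves that are essential in both. Take collars $S_i\times[0,1]$ that meet in sets of the form $\text{circle}\times[0,1]^2$. Map $M$ to $\mathbb R/\mathbb Z$ by the $i$th collar coordinate inside the $i$th collar and by 0 outside. Lift these maps to $f_0,f_1:\widetilde M\to\mathbb R$. Fix a triangulation of $M$ for which both are affine on simplices. Let $\mathcal G$ have one vertex for each edge of the lifted triangulation, two being adjacent when they lie in a common triangle. Choose any equivariant map $v\mapsto[v]$.

The function $f:=Nf_0+f_1$ satisfies $f(\lambda z)=f(z)+\phi_N(\lambda)$. Let $c\notin\mathbb Z$ not be a value of $f$ at a vertex. The surface $X:=f^{-1}(c+\mathbb Z)/\Lambda$ is the oriented double-curve sum of $S_1$ with $N$ parallel copies of $S_0$. It is assembled from annuli and from the pieces into which the intersection curves cut these surfaces. No piece is a disc, so no component of $X$ has positive Euler characteristic. By linearity of the norm,

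$$\chi(X)=N\chi(S_0)+\chi(S_1)=\chi(F),$$

where $F$ is the fiber of $\phi_N$.

Since $\phi_N$ is onto, $X$ is homeomorphic to $f^{-1}(c)/H\subset\widetilde M/H\cong F\times\mathbb R$. This surface separates the two ends, so some component $X_0$ projects to $F$ with non-zero degree $m$. Kneser's inequality gives

$$\chi(F)=\chi(X)\le\chi(X_0)\le|m|\,\chi(F)<0.$$

Hence $|m|=1$ and $X_0$ has the genus of $F$. The map $\pi_1(X_0)\to H$ is therefore onto, and it is an isomorphism because surface groups are Hopfian. Thus the preimage of $X_0$ in $\widetilde M$ is a plane. The triangulation cuts this plane into polygons; let $\Sigma$ be their 1-skeleton. A level set of $f$ at height $c$ meets each edge of the triangulation at most once, so $\Sigma$ is a subgraph of $\mathcal G$.

On any fixed compact set, $|f|\le CN$. This gives (i). For (ii), fix $b\in\Lambda$ with $\phi(b)>0$, and a path $\gamma$ in $\widetilde M$ from a point to its translate by $b$. For large $N$, we have $\phi_N(b)\ge N/2$. The path $\bigcup_{j\in\mathbb Z}\lambda b^j\gamma$ projects to a path joining the two ends of $F\times\mathbb R$, so some $\lambda b^j\gamma$ meets our plane. For this $j$, we have $|\phi_N(\lambda)+j\phi_N(b)|\le CN$. Hence $|j|\le2C+2|\phi_N(\lambda)|/N$, and (ii) follows after enlarging $C$. ∎

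The graph $\mathcal G$ may be very crowded when drawn in $\mathbb H^4$. We spread it out by pushing it toward $\Omega$.

**Lemma 5.3.** *For every $s$, one can assign $\Lambda$-equivariantly a non-empty compact connected set $Z_\alpha\subset\mathbb H^4$ to each vertex and each edge $\alpha$ of $\mathcal G$ so that the sets of an incident vertex and edge meet, while all other pairs are more than $s$ apart.*

*Proof.* Since $\Omega$ is connected and $\Omega/\Lambda$ is a 3-manifold, general position gives an equivariant embedding of $\mathcal G$ in $\Omega$. Assign to each edge its closed middle third, and to each vertex the union of the closed thirds of edges at that vertex. Call these sets $Z^\infty_\alpha$.

Let $\pi$ be the nearest-point retraction onto the convex hull of the limit set of $\Lambda$. It extends continuously to $\Omega$. For $\zeta\in\Omega$, let $\pi_r(\zeta)$ be the point at distance $r$ along the geodesic ray from $\pi(\zeta)$ to $\zeta$. Put $Z_\alpha:=\pi_r(Z^\infty_\alpha)$.

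Since $\pi$ is 1-Lipschitz on $\mathbb H^4$ and $\pi\circ\pi_r=\pi$, a pair causes no trouble if its images under $\pi$ are more than $s$ apart. The other pairs form finitely many $\Lambda$-orbits. For each pair of disjoint sets $Z^\infty_\alpha,Z^\infty_\beta$, we have $d(Z_\alpha,Z_\beta)\to\infty$ as $r\to\infty$. So any large $r$ works. ∎

To keep different values of $k$ from interfering, we reserve separate subgraphs for them. Jankiewicz, Norin, and Wise (2021) proved that $W$ has a finite-index subgroup of the form $\Gamma=K\rtimes\langle t\rangle$, with $K$ finitely generated and $t$ of infinite order. Passing to a subgroup, we may assume that $[W:\Gamma]\ge5$. Let $G$ be the Cayley graph of $\Gamma$ with respect to $t$ and a finite generating set of $K$.

**Lemma 5.4.** *There are non-empty connected periodic subgraphs $Y_1,Y_2,\ldots$ of $G$ such that each vertex lies in at most two of them.*

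*Proof.* The group $K$ is infinite, finitely generated, and residually finite. So it has a strictly decreasing sequence of characteristic finite-index subgroups $K=K_0>K_1>\cdots$. Let $Y_j$ consist of the layers $t^iK$ with $i\equiv2^{j-1}\pmod{2^j}$, together with the lines $x\langle t\rangle$ for $x\in K_{j-1}\setminus K_j$. Each line meets each layer, so $Y_j$ is connected. It is invariant under $K_j\langle t^{2^j}\rangle$. Each vertex lies in one layer and one line, and no layer or line is used twice. ∎

Let $Y$ be $G$ or one of the $Y_j$. Choose $r$ so that every point of $\mathbb H^4$ is within $r$ of a vertex of $Y$. Choose $r'$ so that any two vertices of $Y$ within $3r$ of each other are joined in $Y$ by a path of at most $r'$ edges. For a compact connected set $Z\subset\mathbb H^4$, let $Z^Y$ be the union of all paths in $Y$ of at most $r'$ edges that start within $r$ of $Z$. This is a finite connected subgraph of $Y$. Its vertices lie within a constant distance $\kappa(Y)$ of $Z$. If two sets meet, then so do their subgraphs.

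A *sheet* is a proper plane graph of bounded degree, together with a finite connected subgraph of $G$, called a *block*, for each of its vertices and edges. The blocks of an incident vertex and edge are required to meet.

**Proposition 5.5.** *There are constants $R_1\le R_2\le\cdots$ with the following property. Given any numbers $L_1,L_2,\ldots$, there are, for each $k$, a periodic family of sheets, said to have level $k$, and a periodic map $\sigma_k$ from $W$ onto that family, such that:*

*(a) if $\sigma_k(x)=\sigma_k(y)$, then $y\in xW_k$;*

*(b) $x$ is within $R_k$ of the block of some vertex of $\sigma_k(x)$;*

*(c) if $\sigma_k(x)=\sigma_k(y)$ and $y\in xD_{k-1}$, then $d(x,y)\le R_k$;*

*(d) if $y\in xW_k$, then the set $\{z\in yD_k:\sigma_k(z)=\sigma_k(x)\}$ is finite and has at least $L_k$ elements;*

*(e) each vertex of $G$ lies in at most four blocks, counting all sheets of all levels.*

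*Proof.* Fix $k$. Let $\rho:W'\to W_k$ be a retraction from a finite-index subgroup of $W$. Put $\Lambda':=\rho^{-1}(\Lambda)$ and $\Phi:=\phi_N\circ\rho:\Lambda'\to\mathbb Z$. Choose representatives $c$ for the left cosets of $W'$ in $W$, and representatives $u$ for the right cosets of $\Lambda$ in $W_k$. Each $x\in W$ is then uniquely $c\gamma u$ with $\gamma\in\Lambda'$. Define its *height* to be $h(x):=\Phi(\gamma)$.

For each $c$, reserve one graph from Lemma 5.4 and call it $Y(c)$. No graph is to be reserved twice, for this or any other level. Apply Lemma 5.3 with $s:=2\max_c\kappa(Y(c))$. By Lemma 5.2(i), there is a constant $C_1$ such that all the sets $Z_\alpha$ for $\alpha$ in $\Sigma$ lie within $C_1$ of $\{\lambda\in\Lambda:|\phi_N(\lambda)|\le C_1N\}$.

A retract of a residually finite group is an intersection of finite-index subgroups. Hence there is a finite-index subgroup $\Delta$, with $\Lambda<\Delta<\Lambda'$, such that no element of $\Delta\setminus\Lambda$ is within $2C_1+s$ of $o$. Number the left cosets of $\Delta$ in $\Lambda'$ by $1,\ldots,q$, and let $i(\gamma)$ be the number of $\gamma\Delta$. Choose an integer $w$ such that for all $N$ and all $\gamma,\gamma'\in\Lambda'$,

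$$d(\gamma,\gamma')\le2C_1+s\quad\Longrightarrow\quad|\Phi(\gamma)-\Phi(\gamma')|<(w-2C_1)N.$$

Call a coset $\gamma H\subset\Lambda'$ *allowed* if $\Phi(\gamma)\equiv i(\gamma)\,wN\pmod{qwN}$. For each $c$ and each allowed $\gamma H$, take one sheet: a copy of $\Sigma$ with blocks $(c\gamma Z_\alpha)^{Y(c)}$. For $x=c\gamma u$, there is a unique allowed coset $\gamma'H\subset\gamma\Lambda$ with $0\le\Phi(\gamma)-\Phi(\gamma')<qwN$. Let $\sigma_k(x)$ be the sheet of $(c,\gamma'H)$.

The elements of $\Lambda'$ that fix every left coset of $\Delta$ and have $\Phi\equiv0\pmod{qwN}$ form a finite-index subgroup. Conjugate it by each $c$, and intersect these conjugates with each other and with the stabilizers of the graphs $Y(c)$. The result preserves the whole construction, which is therefore periodic.

Property (a) is clear, and (b) follows from Lemma 5.2(ii).

Within a coset of $W_k$, the map $\sigma_k$ groups points according to a partition of the heights into intervals of length $qwN$. For a fixed $g\in W_k$, we have $|h(xg)-h(x)|\le C_gN$ for all $x$. Also, for $x=c\gamma u$ and $a\in\{a_{k-1},a_k\}$,

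$$h(xa^{\ell j})=h(x)+j\,\phi_N(ua^\ell u^{-1})\qquad(j\in\mathbb Z).$$

For $a=a_{k-1}$ and large $N$, the step of this progression has absolute value at least $N/2$, by (5.1). Since $\langle a_{k-1}^\ell\rangle$ has finite index in $D_{k-1}$, we obtain (c), with $R_k$ independent of $N$. For $a=a_k$, the step is $\psi(ua_k^\ell u^{-1})$, which is non-zero and independent of $N$. So the sets in (d) are finite, and their sizes are at least a constant multiple of $N$. Choosing $N$ large gives (d).

Finally, suppose that $\gamma H,\gamma'H$ are allowed and that $d(\gamma Z_\alpha,\gamma'Z_\beta)\le s$ for some $\alpha,\beta$ in $\Sigma$. Then there are $\lambda,\lambda'\in\Lambda$ with $|\phi_N(\lambda)|,|\phi_N(\lambda')|\le C_1N$ and $d(\gamma\lambda,\gamma'\lambda')\le2C_1+s$. It follows that $|\Phi(\gamma)-\Phi(\gamma')|<wN$. Hence $\Phi(\gamma)=\Phi(\gamma')$ and $i(\gamma)=i(\gamma')$. Thus $(\gamma\lambda)^{-1}\gamma'\lambda'$ lies in $\Delta$, and so in $\Lambda$. Therefore $\gamma H=\gamma'H$.

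Consequently, two blocks built in $Y(c)$ meet only if they belong to an incident vertex and edge of one sheet. Each vertex lies in at most two such blocks, and Lemma 5.4 gives (e). ∎

## 6. Hyperbolic Space

We can now answer the question of Benjamini, Lyons, and Schramm.

**Theorem 6.1.** *Some Cayley graph of the reflection group $W$ of the right-angled 120-cell carries an invariant forest that a.s. contains a non-convergent ray.*

*Proof.* Put $T_k:=2R_{k+1}+2\kappa(G)$. Let $m_k$ be the number of elements of $W$ within $T_k$ of $o$. Let $E_k$ be the set of $x\in D_k$ for which the ball $B(x,T_k)$ does not lie within Euclidean distance $1/k$ of the limit set of $D_k$. This set is finite. Apply Proposition 5.5 with

$$L_k:=2^k\big(m_k+|E_k|\big).$$

Fix $g_1,\ldots,g_5\in W$ in distinct right cosets of $\Gamma$. Translate $G$, the sheets, and the maps $\sigma_k$ by one Haar-random element of $\widehat W$. Properties (a)–(e) are preserved, and the data now have an invariant law. All the remaining choices are made independently and by equivariant rules, so the resulting forest will be invariant. We condition on the translated data.

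*Links.* Call the sets in (d) the *cells* of level $k$. They partition $W$. Choose a uniform point $x$ in each cell, and call $(x,k)$ a *link* from the sheet $\sigma_k(x)$ to the sheet $\sigma_{k+1}(x)$. Its block is $B(x,R_{k+1})^G$, where the ball is closed. By (b), this meets the block of some vertex of each of the two sheets. In each sheet, attach the link to one such vertex, chosen uniformly.

Discard the link $(x,k)$ if there is another link $(x',l)$ with $l\ge k$ and $d(x,x')\le T_l$. The blocks of the surviving links are disjoint. In each sheet, sample the free uniform spanning forest, which is a spanning tree. Let $\mathcal F$ be the abstract graph formed by these trees and the surviving links.

*There are no cycles.* Consider the graph $\mathcal B$ with a vertex for each coset $xW_k$ and with an edge $xD_k$ from $xW_k$ to $xW_{k+1}$, for $k\ge1$. By Proposition 4.2(i), $\mathcal B$ is a disjoint union of Bass–Serre trees. Contract each spanning tree in $\mathcal F$ to a point. By (a), the contracted graph maps to $\mathcal B$, with the link $(x,k)$ going to $xD_k$.

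This map is locally injective. Indeed, a sheet of level $k$ has at most one link of level $k$ on each coset of $D_k$. By (c) and the discarding rule, it also has at most one surviving link of level $k-1$ on each coset of $D_{k-1}$. Hence the contracted graph is a forest, and so is $\mathcal F$.

*Embedding.* Subdivide each edge of $\mathcal F$ once. Every vertex of the subdivided forest now has a block, and adjacent vertices have blocks that meet. By (e), each vertex $y$ of $G$ lies in at most five of these blocks. Give the blocks containing $y$ distinct labels from $\{1,\ldots,5\}$ uniformly at random, and in the block with label $i$, replace $y$ by $yg_i$.

The blocks thereby become disjoint connected subgraphs of a Cayley graph of $W$. Any finite generating set will do that contains the non-trivial elements $g_i^{-1}gg_j$, where $g$ is the identity or a generator of $G$. Choose a uniform spanning tree in each block. For each adjacent pair of blocks, choose uniformly one edge of the Cayley graph that joins them. The result is a forest, since contracting the blocks gives back the subdivision of $\mathcal F$.

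*A non-convergent ray.* Put $x_0:=o$. Given $x_{k-1}\in D_{k-1}\subset W_k$, property (d) shows that $\{z\in D_k:\sigma_k(z)=\sigma_k(x_{k-1})\}$ is a cell. Let $x_k$ be its chosen point. Then the links $(x_k,k)$ and $(x_{k+1},k+1)$ are attached to the same sheet, $\sigma_{k+1}(x_k)$.

We have $\mathbf P[x_k\in E_k]\le|E_k|/L_k\le2^{-k}$. Given $x_1,\ldots,x_k$, the choices in all other cells of level at least $k$ are still uniform. So the probability that $(x_k,k)$ is discarded is at most $\sum_{l\ge k}m_l/L_l\le2^{1-k}$. By the Borel–Cantelli lemma, a.s. for all large $k$, the link $(x_k,k)$ survives and $x_k\notin E_k$.

Since the tree in each sheet is connected, our forest contains a ray that passes through the blocks of all these links. Up to a bounded displacement, the $k$th of these blocks lies in $B(x_k,T_k)$, which is within Euclidean distance $1/k$ of the limit set of $D_k$. By Proposition 4.2(iv), the ray has at least two limit points. ∎

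**Theorem 6.2.** *For every $d\ge4$, there is a random forest embedded in $\mathbb H^d$ whose law is invariant under all isometries, whose edges are geodesic segments of bounded length, whose vertices are uniformly separated, and which a.s. contains a non-convergent ray.*

*Proof.* The group $W$ is commensurable with the integral orthogonal group of the form $\langle1,1,1,1,-(1+\sqrt5)/2\rangle$ over $\mathbb Q(\sqrt5)$; see Lemma 3.3 of Agol, Long, and Reid (2001). Let $W$ act on $\mathbb H^d\supseteq\mathbb H^4$. Adding $d-4$ ones to the form yields a torsion-free cocompact lattice $\Gamma_d$ of $\mathbb H^d$ such that $W_0:=W\cap\Gamma_d$ has finite index in $W$.

Let $X$ be the Cayley graph of Theorem 6.1. The orbit map sends the finite graph $X/W_0$ to $\mathbb H^d/\Gamma_d$. Perturb this map to a piecewise geodesic embedding. The preimage in $\mathbb H^d$ is a disjoint union of subdivided copies of $X$, with bounded edge lengths and uniformly separated vertices. The embedding of each copy is at bounded distance from an isometric image of the orbit map. Put an independent sample of the forest of Theorem 6.1 in each copy. The resulting law is $\Gamma_d$-invariant. Average it over the invariant probability measure on $\mathrm{Isom}(\mathbb H^d)/\Gamma_d$. ∎

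A fourth dimension is needed both for Proposition 4.2 and for Lemma 5.3. In dimension 3, the theorem of Mj (2017) rules out examples formed by the cosets of a finitely generated free subgroup. This leaves one case of the problem for real hyperbolic spaces.

**Question 6.3.** *Is Theorem 6.2 true for $d=3$?*

## 7. Free Subgroups

We turn to the deterministic example. The notation of this section is independent of that of Sections 4–6.

**Theorem 7.1.** *There are a group $\Gamma$ with a finite $C'(1/6)$ presentation, hence word-hyperbolic, and a free subgroup of rank 15 whose Cayley tree contains a ray that does not converge in $\overline\Gamma$.*

The cosets of this tree form an invariant forest in any Cayley graph of $\Gamma$ whose generating set includes the basis of the subgroup.

The ray will pass through $y_1,\bar y_1,y_2,\bar y_2,\ldots$, where

$$y_k:=p^kq^{-k}r^k,\qquad\bar y_k:=\bar p^{\,k}\bar q^{\,-k}\bar r^{\,k},$$

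and the six letters generate an isometrically embedded free group. We pack the steps $y_k^{-1}\bar y_k$ into one finitely generated free group, and the remaining steps, up to a fixed factor, into another. The difficulty is to ensure that there are no relations between the two. The packing uses multiple ascending HNN extensions defined by the long words of Rips (1982), as in Baker and Riley (2013).

We shall use the following consequence of the normal form theorem.

(7.1) *If $A'\le A$ and $B'\le B$ meet $C$ in the same subgroup $C'$, then in $A*_CB$ they generate $A'*_{C'}B'$, and this group meets $A$ in $A'$.*

Let $A$ be a free group with a finite basis $X$. Let $u,v:A\to G$ be embeddings whose images generate their free product, $L$. Put $\delta(w):=u(w)^{-1}v(w)$. The *fold* is the homomorphism $L\to A$ that inverts both $u$ and $v$. Its kernel $N$ is free on the elements $\delta(w)$, $w\ne1$.

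Define $G^+$ by adding to $G$ two generators $e,f$ and the relations

$$u(x)^{-1}\,z\,u(x)=R_{x,z}\qquad\big(x\in X,\ z\in X^+:=\delta(X)\cup\{e,f\}\big).\tag{7.2}$$

Here each $R_{x,z}$ is one of the words $\prod_{m=1000i+1}^{1000(i+1)}ef^m$, with a different $i\ge1$ for each relation.

**Lemma 7.2.** *We have $G^+=G*_LB$ for a group $B$ to which the fold extends. The kernel $\widehat H$ of the extended fold satisfies $\widehat H\cap L=N$. It contains a free group $H$ with basis $X^+$. If $w$ is a positive word in $X$, then $\delta(w)$ is a positive word in $X^+$.*

*Proof.* Let $B$ have the formal generators $u(X)\cup X^+$ and the relations (7.2). For each $x$, the words $R_{x,z}$ are a basis of the subgroup they generate. So $B$ is a multiple HNN extension of the free group $H$ on $X^+$. Its presentation is $C'(1/6)$, and every subword comprising more than half of a relator involves $e$ or $f$. By Greendlinger's lemma, $u(X)\cup\delta(X)$ freely generates a subgroup of $B$, which we identify with $L$. Thus $G^+=G*_LB$. Killing $X^+$ extends the fold. The last assertion follows by induction from $\delta(wx)=u(x)^{-1}\delta(w)u(x)\,\delta(x)$. ∎

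We apply this construction three times, using subscripts for the three steps.

*Step 1.* Take $G$ free on $p,t$, and $A=\mathbb Z$, with $u(1)=p$ and $v(1)=t$. Then $G^+=B_1$, and $H_1$ has rank 3. We have $p^{-k}t^k\in\widehat H_1$ for all $k\in\mathbb Z$, and this is a positive word of $H_1$ for $k\ge1$.

*Step 2.* Let $B'_1$ be a copy of $B_1$ in which $p,t$ are renamed $q,r$. Put $E:=B_1*B'_1$. Apply the construction to the two embeddings of $H_1$ in $E$. This gives $G_2=E*_{L_2}B_2$, with $H_2$ of rank 5. Put

$$w_k:=(p^{-k}t^k)^{-1}(q^{-k}r^k)=t^{-k}y_k\qquad(k\in\mathbb Z).$$

For $k\ge1$, this is a positive word of $H_2$.

Let $\Pi$ be the free group $\langle p,q,r\rangle<E$. Put $\widehat L:=\widehat H_1*\widehat H'_1$, and let $\widehat N$ be the kernel of the fold $\widehat L\to\widehat H_1$. Then $\widehat N$ contains $H_2\cap E$ and every $w_k$. An element of $E$ lies in $\widehat L$ iff all of its syllables do, and no non-trivial power of $p$ or $t$ lies in $\widehat H_1$. Hence $\Pi\cap\widehat L\subseteq\widehat H'_1$, and $\widehat L\cap t^j\widehat Lt^{-j}=\widehat H_1$ for $j\ne0$. Since $\widehat N$ meets both factors trivially,

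$$\widehat L\cap\langle t\rangle=1,\qquad\widehat N\cap\Pi=1,\qquad\widehat N\cap t^j\widehat Nt^{-j}=1\quad(j\ne0).\tag{7.3}$$

*Step 3.* Let $D:=G_2*_{\langle t\rangle}\overline G_2$ be the double of $G_2$, with bars marking the second copy. Both $\Pi$ and $H_2$ meet $\langle t\rangle$ trivially, so $D$ contains the free products $F:=\Pi*\overline\Pi$ and $L_3:=H_2*\overline H_2$. Apply the construction to the two embeddings of $H_2$. This gives $M=D*_{L_3}B_3$, with $H_3$ of rank 7. From now on, $\delta(w)=w^{-1}\bar w$. We have

$$y_k^{-1}\bar y_k=\delta(w_k)\in H_3\qquad(k\ge1).\tag{7.4}$$

The elements $y_k$, $k\ne0$, are a basis of a free subgroup $Y<\Pi$. Put $K:=Y*\overline Y<F$ and $K_1:=\langle y_k^{-1}\bar y_k:k\ne0\rangle$.

**Lemma 7.3.** *There is a subgroup $J\le K_1$ such that $\langle K,\widehat H_3\rangle=K*_J\widehat H_3$ in $M$. This group meets $F$ in $K$.*

*Proof.* Let $Z:=H_2\setminus\{w_k:k\in\mathbb Z\}$. Note that $w_0=1$. We first claim that for $z,z'\in Z\cup\{1\}$ and $a\in Y$,

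$$zaz'^{-1}\in\langle t\rangle\quad\Longrightarrow\quad a=1\text{ and }z=z'.\tag{7.5}$$

Write $a=z^{-1}t^jz'$. If $j=0$, then $a\in H_2\cap\Pi=1$ by (7.3), as claimed. Suppose that $j\ne0$. Since $t^j\in E\setminus L_2$ and $a\in E$, normal forms in $G_2$ give $z,z'\in L_2$. So $z,z'\in\widehat N$. Therefore $a$ has exactly one syllable outside $\widehat L$.

In a reduced word in the $y_k^{\pm1}$, each letter contributes a non-trivial power of $p$. Two of these powers merge only in a subword $y_k^{-1}y_l$, and then they do not cancel. Every such syllable lies outside $\widehat L$. It follows that for some integers $k\ne l$, one of which may be 0,

$$z^{-1}t^jz'=a=y_k^{-1}y_l=w_k^{-1}t^{l-k}w_l.$$

The homomorphism $E\to\mathbb Z$ that extends the fold on $B_1$ and kills $B'_1$ gives $j=l-k$. Hence $zw_k^{-1}=t^j(z'w_l^{-1})t^{-j}$. By (7.3), $z=w_k$ and $z'=w_l$. As $z,z'\in Z\cup\{1\}$, this forces $k=l=0$, a contradiction. This proves (7.5).

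Let $F_Z$ be the free group on $\{\delta(z):z\in Z\}$. Then $N_3=J*F_Z$, where $J$ is generated by those $\delta(w_k)$ for which $w_k\in H_2$. Thus $J\le K_1$. Put $P:=\langle K,N_3\rangle=\langle K,F_Z\rangle$.

Regard the abstract free product $K*F_Z$ as the fundamental group of a graph of groups with two vertex groups, $Y$ and $\overline Y$, and with trivial edge groups indexed by $Z\cup\{1\}$. An element outside $Y$ is represented by a reduced closed path. Its image in $D$ has the form

$$(a_0z_1^{-1})\,(\bar z_1\bar a_1\bar z_2^{-1})\,(z_2a_2z_3^{-1})\cdots(z_na_n),\tag{7.6}$$

where $n\ge2$ is even, $a_i\in Y$, $z_i\in Z\cup\{1\}$, and $a_i\ne1$ whenever $0<i<n$ and $z_i=z_{i+1}$. By (7.5), no inner factor lies in $\langle t\rangle$, and an outer factor does so only if it is trivial. So (7.6) is reduced once trivial outer factors are dropped, and it does not lie in $G_2$. Therefore $P=K*F_Z$ and $P\cap G_2=Y$.

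Since $L_3=N_3H_2$ and $Y\cap H_2=1$, it follows that $P\cap L_3=N_3$.

Next, we show that $P\cap F=K$. Suppose that (7.6) lies in $F$ and that $i$ is the least index with $z_i\ne1$. The factors before $a_{i-1}z_i^{-1}$ (or its barred copy) lie in $K$; remove them. Comparing what remains with a reduced form in $\Pi*\overline\Pi$ gives $a_{i-1}z_i^{-1}\in\Pi\langle t\rangle$. Thus $z_i\in t^{-k}\Pi$ for some $k$, whence $w_k^{-1}z_i\in\widehat N\cap\Pi=1$. This contradicts $z_i\in Z$.

Finally, apply (7.1) in $M$. It shows that

$$\langle K,\widehat H_3\rangle=P*_{N_3}\widehat H_3=(K*F_Z)*_{J*F_Z}\widehat H_3=K*_J\widehat H_3,$$

and that this group meets $D$ in $P$. Hence it meets $F$ in $K$. ∎

*Proof of Theorem 7.1.* Let $\tau$ be the automorphism of $F$ that fixes $\overline\Pi$ pointwise and satisfies

$$\tau(p)=p,\qquad\tau(q)=pqp^{-1},\qquad\tau(r)=pq^{-1}rqp^{-1}.$$

Then $\tau(y_k)=y_{k+1}y_1^{-1}$ for all $k\in\mathbb Z$, so $\tau(K)=K$. Put $K_2:=\tau(K_1)$.

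The successive differences of the sequence $\ldots,y_{-1},\bar y_{-1},1,y_1,\bar y_1,y_2,\ldots$ form a basis of $K$. They are $y_1$ and the elements $y_k^{-1}\bar y_k$ and $\bar y_k^{-1}y_{k+1}$ for $k\ne0$. Since $\bar y_k^{-1}y_{k+1}=\bar y_k^{-1}\tau(y_k)\,y_1$, we have

$$K=K_1*K_2*\langle y_1\rangle.$$

Let $M^*$ be a copy of $M$. Form $\Gamma:=M*_FM^*$ by identifying the copy of each $g\in F$ in $M^*$ with $\tau(g)\in M$. By Lemma 7.3 and (7.1),

$$\langle\widehat H_3,K,\widehat H_3^*\rangle=\widehat H_3*_JK*_{\tau(J)}\widehat H_3^*=\big(\widehat H_3*_JK_1\big)*\big(\widehat H_3^**_{\tau(J)}K_2\big)*\langle y_1\rangle.$$

In particular, $H_3$, $H_3^*$, and $y_1$ generate their free product, a free group of rank $7+7+1=15$.

For $k\ge1$, consider the three steps from $y_k$ to $\bar y_k$, then to $\tau(y_k)$, and then to $y_{k+1}$. By (7.4), they are right multiplications by non-trivial elements of $H_3$, $H_3^*$, and $\langle y_1\rangle$, respectively. Consecutive steps lie in different free factors. Hence a single ray of the Cayley tree passes through all $y_k$ and $\bar y_k$ for $k\ge1$.

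Each amalgamation along $\langle t\rangle$ or $F$ merely eliminates generators. So $\Gamma$ has a finite presentation consisting of relations of the form (7.2). Their left sides have length at most 4, 8, and 16 in the three steps, and at most 80 after substituting $\tau$. Each subword $ef^me$ of a right side occurs in just one place in the presentation. Thus a piece of a relator with index $i$ has length less than $10^4i$, whereas the relator has length more than $10^6i$. The presentation is therefore $C'(1/6)$.

Finally, a reduced word in $p,q,r,\bar p,\bar q,\bar r$ shares at most 80 consecutive letters with any relator. Compare such a word with a geodesic word for the same element. By the classification of bigon diagrams in Strebel (1990), each face of a reduced diagram between them is bounded by at most two pieces and one subword of each word. The subword of the geodesic is at most half of the relator, so these four arcs are too short. Hence there are no faces, and the given word is geodesic. In particular, $y_k$, $\bar y_k$, and $y_k^{-1}\bar y_k$ are geodesic words. The Gromov product of $y_k$ and $\bar y_k$ is therefore 0 for all $k$, and the ray does not converge. ∎

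The argument of Matsuda and Oguni (2014) transfers the example to other subgroups.

**Corollary 7.4.** *Every non-elementary torsion-free word-hyperbolic group $A$ embeds in a word-hyperbolic group in which some geodesic ray of $A$ does not converge.*

*Proof.* By Kapovich (1999), $A$ has a malnormal quasiconvex free subgroup of rank 15. Amalgamate $A$ with $\Gamma$ by identifying this subgroup with the one in Theorem 7.1. Because the edge group is malnormal and quasiconvex in $A$, the amalgam is word-hyperbolic and contains $\Gamma$ as a quasiconvex subgroup; see Section 2 of Halder, Mj, and Sardar (2025). Our ray therefore still fails to converge. It is a quasigeodesic of $A$, so it stays within bounded distance of a geodesic ray of $A$. ∎
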